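\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mT}{\mathcal{T}}

\begin{document}

\title[The criterion for unexpected curves]{Configurations of points and an elementary proof of the criterion for unexpected curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cook, Harbourne, Migliore and Nagel determined when a general point of multiplicity $k-1$ imposes fewer conditions than expected on the plane curves of degree $k$ through a finite set $Z$. We give a short, self-contained proof of their theorem over any infinite field. A $2\times 2$ determinant computes the dimension of the linear system, and covering points by lines decides whether that dimension is the expected one. The numerical and geometric versions of the criterion come out together, with no use of vector bundles or of structure theorems for Hilbert functions. We then deduce the version involving the splitting type of the dual line arrangement.
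\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

Counting conditions gives a lower bound for the dimension of a linear system of plane curves, and one would like to know when the bound is attained. A point of multiplicity $j$ imposes $\binom{j+1}{2}$ independent conditions on the complete system of curves of degree $j+1$. On the subsystem of curves through a finite set $Z$ it may impose fewer, even if the point is general. For instance, Di Gennaro, Ilardi and Vall\`es \cite[Proposition 7.3]{DIV} found nine points that lie on a quartic with a triple point at a general point of the plane, although the count predicts no such quartic. Cook, Harbourne, Migliore and Nagel \cite{CHMN} characterized the sets with this kind of behavior. Our purpose is to give an elementary proof of their characterization.

As in \cite{CHMN}, let $K$ be an infinite field of any characteristic, let $R=K[x,y,z]$, and let $Z\subset\PP^2$ be a finite set of at least two points. For a general point $P$, put $I_{Z+jP}=I_Z\cap I_P^j$. Then $Z$ has an \emph{unexpected curve} of degree $j+1$ if
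\begin{equation}\label{eq:def}
\dim [I_{Z+jP}]_{j+1}>\max\left\{0,\ \dim [I_Z]_{j+1}-\binom{j+1}{2}\right\}.
\end{equation}
The criterion involves three integers, of which the first two are called the \emph{multiplicity index} and the \emph{speciality index}:
\begin{align*}
m_Z&=\min\big\{j\ge0 : [I_{Z+jP}]_{j+1}\neq0\big\},\\
u_Z&=\min\big\{j\ge0 : \dim [I_{Z+jP}]_{j+1}=\tbinom{j+3}{2}-\tbinom{j+1}{2}-|Z|\big\},\\
t_Z&=\min\big\{j\ge0 : \dim [I_Z]_{j+1}>\tbinom{j+1}{2}\big\}.
\end{align*}

\begin{theorem}[{\cite[Theorem 1.1]{CHMN}}]\label{thm:main}
The set $Z$ has an unexpected curve exactly when $m_Z<t_Z$. When this holds, the degrees of its unexpected curves are the integers $k$ with $m_Z<k\le u_Z$.
\end{theorem}

The same paper gives two further versions. One replaces $t_Z$ by a condition on collinear points.

\begin{theorem}[{\cite[Theorem 1.2]{CHMN}}]\label{thm:geom}
The set $Z$ has an unexpected curve exactly when $|Z|>2m_Z+2$ and no line contains $m_Z+2$ points of $Z$. When this holds, the degrees of its unexpected curves are the integers $k$ with $m_Z<k\le |Z|-m_Z-2$.
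\end{theorem}

The other uses the splitting type $(a_Z,b_Z)$ of the line arrangement dual to $Z$, whose definition is recalled in the appendix.

\begin{theorem}[{\cite[Theorem 1.5]{CHMN}}]\label{thm:split}
The set $Z$ has an unexpected curve of degree $j+1$ exactly when $a_Z\le j\le b_Z-2$ and $h^1(\mI_Z(t_Z))=0$.
\end{theorem}

The proof of Theorem \ref{thm:main} in \cite{CHMN} has two main inputs. The first is a formula for $\dim[I_{Z+jP}]_{j+1}$, derived from a theorem of Faenzi and Vall\`es \cite[Theorem 4.3]{FV} on logarithmic bundles. The second is a classification of the sets that fail to impose independent conditions in degree $t_Z$. It rests on results of Campanella, Davis, and Davis, Geramita and Maroscia, and each resulting class is then examined separately \cite[Proposition 2.10 and Section 4]{CHMN}. Theorem \ref{thm:geom} is obtained afterwards, from a study of the components of unexpected curves.

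Several later papers return to this criterion; see \cite{HMN} for a survey. Dimca \cite{Di} deduces from it a version over $\mathbb C$ in terms of Jacobian syzygies. Trok \cite{Tr} makes the duality of \cite{FV} explicit in every characteristic, and extends the criterion to $\PP^n$ by comparing the splitting type with an invariant of the matroid of $Z$. Malara \cite{Ma}, working in characteristic zero and allowing fat points in $Z$, obtains the dimension formula without the dual arrangement, by projecting from the general point and splitting a direct image bundle on $\PP^1$.

We also project from $P$, but we get the dimension formula from a $2\times2$ determinant (Proposition \ref{prop:dim}). The formula turns unexpectedness in a degree $k>m_Z$ into the single inequality
\[
h_Z(k)\ge k+m_Z+2
\]
for the Hilbert function of $Z$. To prove this inequality one need not understand the Hilbert function. It is enough to pick any $k+m_Z+2$ of the points and to separate each from the others by $k$ lines (Lemma \ref{lem:cover}). This removes the classification altogether, and it proves Theorems \ref{thm:main} and \ref{thm:geom} at the same time.

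Both devices are classical. The determinant is the usual cross-multiplication argument in rational interpolation, a subject in which Proposition \ref{prop:dim} has close counterparts (see \cite{AA,CDM}). Separating points by unions of lines goes back to Castelnuovo. Lemma \ref{lem:cover} is a variant of part of \cite[Proposition 1]{EGH}, and of Segre's bound for reduced points (see \cite{NT}). Our contribution is the observation that these two devices suffice. No result of the papers above is assumed.

In Section \ref{sec:hilb} we prove the dimension formula and the resulting inequality. Section \ref{sec:lines} completes the proof of Theorems \ref{thm:main} and \ref{thm:geom}. Section \ref{sec:split} and the appendix are needed only for Theorem \ref{thm:split}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Unexpected curves and the Hilbert function}\label{sec:hilb}

In this section we compute both sides of \eqref{eq:def}. Write $d=|Z|$, $m=m_Z$ and $t=t_Z$. Choose coordinates with $P=(0:0:1)$, and fix coordinate vectors $P_i=(x_i,y_i,z_i)$ for the points of $Z$. The general point $P$ is on no line joining two points of $Z$, so the $(x_i:y_i)$ are $d$ distinct points of $\PP^1$. The Hilbert function $h_Z(k)=\dim[R/I_Z]_k$ is the rank of the evaluation map $[R]_k\to K^d$. It is nondecreasing and at most $d$.

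Put $S=K[x,y]$ and $M_j=[I_{Z+jP}]_{j+1}$. Since $I_P=(x,y)$, the space $M_j$ consists of the forms
\[
zA+B,\qquad A\in[S]_j,\quad B\in[S]_{j+1},
\]
that vanish on $Z$. There are $2j+3$ coefficients, so
\begin{equation}\label{eq:count}
\dim M_j\ \ge\ 2j+3-h_Z(j+1)\ =\ \dim[I_Z]_{j+1}-\binom{j+1}{2}.
\end{equation}
Thus $t$ is the least $j\ge0$ with $h_Z(j+1)\le 2j+2$, and $m\le t$. Consequently
\begin{equation}\label{eq:t}
h_Z(i)\ge 2i+1\quad\text{for } 0\le i\le t,
\end{equation}
so that $d\ge 2m+1$, and
\begin{equation}\label{eq:m<t}
m<t\iff h_Z(m+1)\ge 2m+3.
\end{equation}
From now on we fix a nonzero form $F=zA+B$ in $M_m$.

\begin{proposition}\label{prop:dim}
For every $j\ge m$ one has
\[
\dim M_j=\max\{j-m+1,\ 2j+3-d\}.
\]
Moreover, $u_Z=d-m-2$.
\end{proposition}

\begin{proof}
The inclusion $F\cdot[S]_{j-m}\subset M_j$ and \eqref{eq:count} show that $\dim M_j$ is at least the stated maximum. For the reverse inequality, consider the linear map
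\[
M_j\longrightarrow [S]_{m+j+1},\qquad G=zA'+B'\ \longmapsto\ AB'-A'B=AG-A'F.
\]
Every binary form in its image vanishes at the $d$ points $(x_i:y_i)$. Hence the image has dimension at most $\max\{0,\ m+j+2-d\}$.

Let $G\ne0$ be in the kernel. Then $(A',B')$ is proportional to $(A,B)$ over $K(x,y)$, so $pG=qF$ for some coprime forms $p,q\in S$. By unique factorization, $F=pH$ and $G=qH$ for a form $H$ of degree at most one in $z$. Since $p$ and $q$ have no common zero in $\PP^1$, the form $H$ vanishes on $Z$. Thus $0\ne H\in M_{m-\deg p}$, and the minimality of $m$ forces $p$ to be constant. So the kernel is $F\cdot[S]_{j-m}$, of dimension $j-m+1$. Adding the two dimensions proves the formula.

It follows that, for $j\ge m$, the equality $\dim M_j=2j+3-d$ is equivalent to $j\ge d-m-2$. These two conditions are also equivalent for $0\le j<m$: since $M_j=0$ and $d\ge2m+1$, each says that $j=m-1$ and $d=2m+1$. Finally, $d-m-2\ge0$ because $d\ge\max\{2,\ 2m+1\}$. Hence $u_Z=d-m-2$.
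\end{proof}

\begin{corollary}\label{cor:crit}
The set $Z$ has an unexpected curve of degree $k$ if and only if
\[
k>m\quad\text{and}\quad h_Z(k)\ge k+m+2.
\]
\end{corollary}

\begin{proof}
If $k\le m$, then $M_{k-1}=0$ and there is no such curve. If $k>m$, then $M_{k-1}\neq0$, and \eqref{eq:def} reads
\[
\max\{k-m,\ 2k+1-d\}>2k+1-h_Z(k).
\]
As $h_Z(k)\le d$, this holds exactly when $k-m>2k+1-h_Z(k)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Collinear points and the proof of Theorems \ref{thm:main} and \ref{thm:geom}}\label{sec:lines}

We now decide when the inequality of Corollary \ref{cor:crit} holds. The first lemma bounds $h_Z$ from above if many points are collinear, and the second bounds it from below otherwise.

\begin{lemma}\label{lem:line}
If a line $L$ contains at least $m+2$ points of $Z$, then at most $m$ points of $Z$ lie off $L$. In particular, $h_Z(k)\le k+m+1$ for all $k\ge0$.
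\end{lemma}

\begin{proof}
Since $\deg F=m+1$, the equation $\ell$ of $L$ divides $F$. Since $P\notin L$, the variable $z$ occurs in $\ell$, and so $F/\ell\in[S]_m$. This nonzero binary form vanishes at $(x_i:y_i)$ whenever $P_i\notin L$, so there are at most $m$ such points. The points on $L$ impose at most $k+1$ conditions on forms of degree $k$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $1\le n\le k$. Any $k+n+1$ points of $\PP^2$, no $n+2$ of which are collinear, impose independent conditions on forms of degree $k$.
\end{lemma}

\begin{proof}
Let $Q$ be one of the points. We need a curve of degree $k$ that contains the others and misses $Q$. List the others as $Q_1,\dots,Q_{k+n}$, in such a way that those on any one line through $Q$ are consecutive. Such a line contains at most $n$ of them, so the line joining $Q_i$ and $Q_{i+n}$ misses $Q$. Since $n\le k$, the $k$ lines obtained for $i=1,\dots,k$ cover $Q_1,\dots,Q_{k+n}$.
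\end{proof}

Because $u_Z=d-m-2$, the following statement contains both Theorem \ref{thm:main} and Theorem~\ref{thm:geom}.

\begin{theorem}\label{thm:all}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] $Z$ has an unexpected curve;
\item[(b)] $d>2m+2$, and no $m+2$ points of $Z$ are collinear;
\item[(c)] $m<t$.
\end{itemize}
When they hold, the degrees of the unexpected curves are the integers $k$ with $m<k\le d-m-2$.
\end{theorem}

\begin{proof}
Assume (a), and let $k$ be the degree of an unexpected curve. Corollary \ref{cor:crit} gives $k>m$ and $d\ge h_Z(k)\ge k+m+2$. Hence $m<k\le d-m-2$, and by Lemma \ref{lem:line} no $m+2$ points are collinear. This gives (b).

Assume (b), and let $m<k\le d-m-2$. Applying Lemma \ref{lem:cover} with $n=m+1$ to any $k+m+2$ points of $Z$, we get $h_Z(k)\ge k+m+2$. So there is an unexpected curve of degree $k$, by Corollary \ref{cor:crit}. The value $k=m+1$ lies in this range, and it gives (c) by \eqref{eq:m<t}.

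Finally, (c) implies (a) by \eqref{eq:m<t} and Corollary \ref{cor:crit} with $k=m+1$.
\end{proof}

\begin{remark}
For $m<k\le d-m-2$, Proposition \ref{prop:dim} shows that $M_{k-1}=F\cdot[S]_{k-m-1}$. So the argument also recovers \cite[Corollary 5.5]{CHMN}: the unexpected curve of least degree is unique, and over the algebraic closure of $K$ every other one is obtained from it by adding lines through $P$.
\end{remark}

\begin{example}
Suppose that $K$ contains $\mathbb F_q$, and let $Z=\PP^2(\mathbb F_q)$. In the standard coordinates, write $P=(\alpha:\beta:\gamma)$. The determinant with rows $(x,y,z)$, $(x^q,y^q,z^q)$ and $(\alpha^q,\beta^q,\gamma^q)$ is a nonzero form of degree $q+1$ that vanishes on $Z$, and to order $q$ at $P$. Thus $m\le q$. An $\mathbb F_q$-line contains $q+1$ points of $Z$ and misses $q^2$ of them, so Lemma \ref{lem:line} excludes $m<q$. By Theorem \ref{thm:all}, the unexpected curves of $Z$ have degrees $q+1,\dots,q^2-1$. For $q=2$ this is Serre's cubic \cite[Example 2.4]{CHMN}.
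\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The proof of Theorem \ref{thm:split}}\label{sec:split}

The condition $h^1(\mI_Z(t))=0$ means that $h_Z(t)=d$. We first compare it with the condition $m<t$. The orthogonality argument used below is a standard one in Cayley--Bacharach theory (compare \cite{EGH}).

\begin{lemma}\label{lem:t}
Assume that $d>2m+2$. Then $m<t$ if and only if $h_Z(t)=d$.
\end{lemma}

\begin{proof}
If $h_Z(t)=d$, then $2m+2<d=h_Z(t+1)\le2t+2$, and so $m<t$.

Conversely, let $m<t$. By Theorem \ref{thm:all}, no $m+2$ points of $Z$ are collinear. In particular $m\ge1$ and $t\ge2$. If $d\ge 2t+3$, then Lemma \ref{lem:cover} with $n=k=t+1$ would give $h_Z(t+1)\ge2t+3$, contrary to the definition of $t$. Together with \eqref{eq:t}, this shows that
\[
2t+1\le h_Z(t)\le d\le 2t+2.
\]

Suppose that $h_Z(t)<d$. Then $d=2t+2$, and some nontrivial relation $\sum c_iG(P_i)=0$ holds for all $G\in[R]_t$. By Lemma \ref{lem:cover} with $n=k=t$, any $d-1$ of the points impose independent conditions in degree $t$, so no $c_i$ is zero. The images of $[R]_2$ and $[R]_{t-2}$ in $K^d$ are orthogonal for the nondegenerate bilinear form $\sum c_iv_iw_i$. Therefore, by \eqref{eq:t},
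\[
h_Z(2)\le d-h_Z(t-2)\le(2t+2)-(2t-3)=5.
\]
So a nonzero quadratic form $C$ vanishes on $Z$, and we may assume that $C$ does not vanish at the general point $P$. The subspace $C\cdot[R]_{m-1}$ of $[I_Z]_{m+1}$ has codimension $2m+3$ in $[R]_{m+1}$, so by \eqref{eq:m<t} it is all of $[I_Z]_{m+1}$. Hence $C$ divides $F$. This is impossible, since $C$ has degree two in $z$ and $F$ has degree at most one in $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
By Theorem \ref{thm:all}, there is an unexpected curve of degree $j+1$ if and only if $m\le j\le d-m-3$ and $m<t$. The first of these conditions implies $d>2m+2$, so Lemma \ref{lem:t} allows us to replace the second by $h_Z(t)=d$. By Lemma \ref{lem:type} below, the first condition says that $a_Z\le j\le b_Z-2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section*{Appendix}

\setcounter{theorem}{0}
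\setcounter{equation}{0}
\renewcommand{\thesection}{A}

The relation between the splitting type and the multiplicity index is due to Faenzi and Vall\`es \cite[Theorem 4.3]{FV}. For completeness we verify it in coordinates, in the spirit of \cite[Sections 3 and 4]{Tr}.

Let $X_0,X_1,X_2$ be coordinates on the dual plane. The line $L_i$ dual to $P_i$ is defined by $\ell_i=x_iX_0+y_iX_1+z_iX_2$. Put $f=\ell_1\cdots\ell_d$, and consider the module of derivations $\theta=\sum\theta_r\,\partial/\partial X_r$ with $\theta(f)\in(f)$, graded by the degree of the $\theta_r$. The \emph{derivation bundle} $\mD_Z$ is the sheaf associated to the quotient of this module by the multiples of the Euler derivation. On the general line $L$ dual to $P$ one has
\[
\mD_Z|_L\cong\mO_L(-a_Z)\oplus\mO_L(-b_Z),\qquad a_Z\le b_Z,
\]
and $(a_Z,b_Z)$ is the \emph{splitting type}.

\begin{lemma}\label{lem:type}
One has $(a_Z,b_Z)=(m,\ d-m-1)$.
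\end{lemma}

\begin{proof}
By the Leibniz rule, $f$ divides $\theta(f)$ if and only if each $\ell_i$ divides $\theta(\ell_i)=x_i\theta_0+y_i\theta_1+z_i\theta_2$. Let $\mT$ be the cokernel of the Euler map $(X_0,X_1,X_2)\colon\mO(-1)\to\mO^3$. Then $\mD_Z$ is the kernel of the map $\mT\to\bigoplus_i\mO_{L_i}$ given by the $\theta(\ell_i)$. The line $L$ meets the $L_i$ in $d$ distinct points. So this map is surjective near $L$, and the equation $X_2$ of $L$ is a nonzerodivisor on its target. Restriction to $L$ therefore gives an exact sequence
\[
0\to\mD_Z|_L\to\mT|_L\to\bigoplus_i\mO_{L\cap L_i}\to0.
\]

Parametrize $L$ by $(x:y)\mapsto(y:-x:0)$, so that $L\cap L_i$ has parameter $(x_i:y_i)$. The Euler map becomes $(y,-x,0)$, and hence
\[
\theta\longmapsto(A',B')=(\theta_2,\ x\theta_0+y\theta_1)
\]
identifies $\mT|_L$ with $\mO_L\oplus\mO_L(1)$. Under this identification, the value of $\theta(\ell_i)$ at $(x_i,y_i)$ is $(zA'+B')(P_i)$. Thus $H^0(\mD_Z|_L(j))$ is $M_j$ for $j\ge0$ and is zero for $j<0$, which gives $a_Z=m$. Taking degrees in the exact sequence gives $a_Z+b_Z=d-1$.
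\end{proof}

\begin{thebibliography}{CHMN}

\bibitem[AA]{AA}
A.\ C.\ Antoulas and B.\ D.\ O.\ Anderson,
{\it On the scalar rational interpolation problem},
IMA J.\ Math.\ Control Inform.\ {\bf 3} (1986), 61--88.

\bibitem[CHMN]{CHMN}
D.\ Cook II, B.\ Harbourne, J.\ Migliore and U.\ Nagel,
{\it Line arrangements and configurations of points with an unusual geometric property},
arXiv:1602.02300; published in Compos.\ Math.\ {\bf 154} (2018), 2150--2194. Numbering refers to the version dated February 22, 2017.

\bibitem[CDM]{CDM}
T.\ Cortadellas Ben\'itez, C.\ D'Andrea and E.\ Montoro,
{\it Minimal solutions of the rational interpolation problem},
Rev.\ Un.\ Mat.\ Argentina {\bf 61} (2020), 413--429.

\bibitem[DIV]{DIV}
R.\ Di Gennaro, G.\ Ilardi and J.\ Vall\`es,
{\it Singular hypersurfaces characterizing the Lefschetz properties},
J.\ London Math.\ Soc.\ (2) {\bf 89} (2014), 194--212.

\bibitem[Di]{Di}
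A.\ Dimca,
{\it Unexpected curves in $\PP^2$, line arrangements, and minimal degree of Jacobian relations},
arXiv:1911.07703.

\bibitem[EGH]{EGH}
D.\ Eisenbud, M.\ Green and J.\ Harris,
{\it Cayley--Bacharach theorems and conjectures},
Bull.\ Amer.\ Math.\ Soc.\ {\bf 33} (1996), 295--324.

\bibitem[FV]{FV}
D.\ Faenzi and J.\ Vall\`es,
{\it Logarithmic bundles and line arrangements, an approach via the standard construction},
J.\ London Math.\ Soc.\ (2) {\bf 90} (2014), 675--694.

\bibitem[HMN]{HMN}
B.\ Harbourne, J.\ Migliore and U.\ Nagel,
{\it Unexpected hypersurfaces and their consequences: a survey},
arXiv:2303.13317.

\bibitem[Ma]{Ma}
G.\ Malara,
{\it Fat base schemes and unexpected hypersurfaces of type $(d+k,d)$},
Preprint 2026, arXiv:2611.04564.

\bibitem[NT]{NT}
U.\ Nagel and B.\ Trok,
{\it Segre's regularity bound for fat point schemes},
arXiv:1611.06279.

\bibitem[Tr]{Tr}
B.\ Trok,
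{\it Projective duality, unexpected hypersurfaces and logarithmic derivations of hyperplane arrangements},
arXiv:2003.02397.

\end{thebibliography}

\end{document}
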